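\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\oneb}{\mathbf{1}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pd}{P_{\partial(\sigma_{d+1})}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title[Laplacian polytopes as projections]{Laplacian polytopes of boundaries of simplices as projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

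\begin{abstract}
Juhnke-Kubitzke and K\"ohne proved that the $d$-th Laplacian polytope of the boundary of a $(d+1)$-simplex has a regular unimodular triangulation and a unimodal $h^\ast$-vector, and that its $h^\ast$-polynomial is real-rooted if $d$ is odd. We give short, elementary proofs of these results. The polytope is an orthogonal projection of a simplex that can be triangulated one coordinate at a time. The same projection gives a formula for the $h^\ast$-polynomial, from which real-rootedness follows for every $d$. This confirms a conjecture of Juhnke-Kubitzke and K\"ohne.
\end{abstract}

\maketitle

\section{Introduction}
Among the many lattice polytopes attached to a graph is its \emph{Laplacian simplex}, which was introduced by Braun and Meyer \cite{BM} and is spanned by the columns of the Laplacian matrix. Juhnke-Kubitzke and K\"ohne \cite{JK} carried this construction over to simplicial complexes and their higher Laplacians. Their main results concern the boundary $\partial(\sigma_{d+1})$ of a $(d+1)$-simplex and the polytope $\Pd$ spanned by the columns of its $d$-th Laplacian matrix. The purpose of this article is to give simpler proofs of these results, the first of which reads as follows.

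\begin{thmx}\label{thm:A}
For all $d\geq 0$, the polytope $\Pd$ admits a regular unimodular triangulation.
\end{thmx}

For odd $d$, the proof in \cite{JK} identifies $\Pd$ with a join of two dilated simplices. Most of the work goes into even $d$. There, the authors determine all facets of $\Pd$, show that it is the second dilation of a reflexive polytope, and identify each of the four types of facets of the latter with a join. They then glue edgewise subdivisions of these facets, cone over the interior lattice point, verify regularity, and apply a theorem on triangulations of dilations.

Our starting point is that the Laplacian matrix is a multiple of an orthogonal projection with one-dimensional kernel. As a consequence, $\Pd$ is a copy of a simplex $S$ if $d$ is odd, and a flattened copy of half of the facets of $S$ if $d$ is even. So only $S$ needs to be triangulated. For both parities, $S$ is built from a segment by the \emph{chimney} construction of \cite[Theorem 2.8]{HPPS}, whose short proof we include. Hibi, Olsen and Tsuchiya \cite[Section 3]{HOT} iterated this construction in the same way for certain lecture hall simplices. We need no facet description of $\Pd$, no reflexive polytope, and no results on joins, edgewise subdivisions or dilations.

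The projection also makes it easy to count lattice points, which leads to the second result.

\begin{thmx}\label{thm:B}
Let $d\geq 0$.
\begin{itemize}
\item[(a)] All roots of $h^\ast(\Pd;t)$ are real.
\item[(b)] The $h^\ast$-vector of $\Pd$ is unimodal, with a peak at the middle index $\frac12\dim\Pd=\lceil d/2\rceil$.
\end{itemize}
\end{thmx}

Part (b), together with part (a) for odd $d$, is \cite[Theorem B]{JK}. For even $d$, part (b) is obtained there from the triangulations, from results of Athanasiadis \cite{Ath} and of Bruns and R\"omer \cite{BR} that rest on the $g$-theorem, and from an inequality for binomial sums. Our proof uses none of these and is independent of Theorem~\ref{thm:A}. Part (a) for even $d$ is \cite[Conjecture 7.5]{JK}, of which we know no earlier proof.

Section~\ref{sec:pre} fixes notation and lists the textbook facts that we use. In Section~\ref{sec:proj} we describe $\Pd$ as a projection. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:main}, and Section~\ref{sec:open} poses an open problem.

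\section{Preliminaries}\label{sec:pre}
We refer to \cite{DRS,HPPS} for background on triangulations and to \cite{Bra} for real-rooted polynomials. We write $\N=\{0,1,\ldots\}$ and $[n]=\{1,\ldots,n\}$, and we denote the unit vectors by $\eb_i$ and the all ones vector by $\oneb$.

\subsection{Laplacian matrices}
Let $\Delta$ be a $d$-dimensional simplicial complex on $[n]$. For $d\geq1$, the \emph{boundary map} $\partial_d$ sends a $d$-face $F=\{j_1<\cdots<j_{d+1}\}$ to the formal sum $\sum_k(-1)^{k-1}(F\setminus\{j_k\})$, and $\partial_0=0$. As there are no faces of dimension $d+1$, the \emph{$d$-th Laplacian matrix} is $\Lc_d(\Delta)=\partial_d^\intercal\partial_d$. The complex $\partial(\sigma_{d+1})$ consists of the proper subsets of $[d+2]$, and $\Pd\subseteq\R^{d+2}$ is the convex hull of the columns of $\Lc_d(\partial(\sigma_{d+1}))$.

\subsection{Lattice polytopes}
Let $K\subseteq\R^N$ be a polytope with vertices in a lattice, which is $\Z^N$ unless we say otherwise. A \emph{lattice equivalence} between two such polytopes is an affine bijection between their affine hulls that identifies the polytopes, and also the lattice points of the hulls. A simplex is \emph{unimodular} if it is lattice equivalent to some $\conv(0,\eb_1,\ldots,\eb_m)$, and a triangulation is \emph{unimodular} if it consists of such simplices. For the lattice $\Z^N$, the \emph{$h^\ast$-polynomial} $h^\ast(K;t)=\sum_{i=0}^{\dim K}h^\ast_i(K)t^i$ is defined by
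\[
\sum_{k\geq0}|kK\cap\Z^N|\,t^k=\frac{h^\ast(K;t)}{(1-t)^{\dim K+1}}.
\]

Let $\omega$ be a real function on the lattice points of $K$. A lattice simplex $\tau\subseteq K$ of dimension $\dim K$ is a \emph{cell} of $\omega$ if there is an affine function $\ell$ such that $\omega-\ell$ is zero at the vertices of $\tau$ and positive at all other lattice points of $K$. If the cells cover $K$, then they are the maximal simplices of a triangulation. We say that $\omega$ \emph{induces} this triangulation and call it \emph{regular}. In this case, the maximum of the functions $\ell$ agrees with each of them precisely on the corresponding cell. The restriction of $\omega$ to a face of $K$ induces the restricted triangulation, which is unimodular if the original one is. Finally, a small generic perturbation of the strictly convex function $\|x\|^2$ induces a triangulation in which every lattice point of $K$ is a vertex.

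\subsection{Real-rooted polynomials}
Let $h=\sum_{k=0}^s h_kt^k$ have only negative real roots, where $h_s>0$. Then $h_0,\ldots,h_s$ are positive, and Newton's inequalities show that they are \emph{log-concave}, i.e., $h_k^2\geq h_{k-1}h_{k+1}$. Hence they are \emph{unimodal}: $h_0\leq\cdots\leq h_m\geq\cdots\geq h_s$ for some $m$, called a \emph{peak}. To locate a peak, we use a special case of a theorem of Darroch \cite{Dar}. We add a proof for completeness.

\begin{lem}\label{lem:peak}
Let $h$ be as above with $s\geq1$. If $\mu=h'(1)/h(1)$ is an integer, then $\mu$ is a peak.
\end{lem}
\begin{proof}
We may assume $h=\prod_{i=1}^s(t+c_i)$ with $c_i>0$. Then $\mu=\sum_i\frac1{1+c_i}$, so $1\leq\mu\leq s-1$ and
\[
\mu h-th'=\sum_{i=1}^s\frac{c_i}{1+c_i}\,(1-t)\,\frac{h}{t+c_i}.
\]
The coefficient of $t^\mu$ on the left is zero. Hence, for some $i$, the coefficients of $q=h/(t+c_i)$ satisfy $q_\mu\geq q_{\mu-1}$. Log-concavity of $q$ gives $q_{\mu-1}\geq q_{\mu-2}$, and $h_k=c_iq_k+q_{k-1}$ yields $h_\mu\geq h_{\mu-1}$. Likewise, for some $i$ we have $q_\mu\leq q_{\mu-1}$. Then $q_{\mu+1}\leq q_\mu$, and so $h_{\mu+1}\leq h_\mu$. Since $h$ is log-concave, the claim follows.
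\end{proof}

\section{The Laplacian polytope as a projection}\label{sec:proj}
In this section, we lift $P\coloneqq\Pd$ and its lattice points to a simplex. If $d=0$, then $P$ is a point and both theorems are trivial. From now on, let $d\geq1$ and set
\[
n=d+2,\qquad r=\begin{cases}n,&\text{if $d$ is odd,}\\ n/2,&\text{if $d$ is even.}\end{cases}
\]
Let $A$ and $B$ be the sets of odd and of even numbers in $[n]$, respectively. For $y\in\R^n$ and $I\subseteq[n]$, put $y(I)=\sum_{i\in I}y_i$. Let $\eps=(1,-1,1,\ldots)^\intercal\in\R^n$ and define
\[
\pi(y)=y-\frac{\eps^\intercal y}{n}\,\eps,\qquad S=\conv(n\eb_1,\ldots,n\eb_n)=\{y\in\R^n_{\geq0}:\oneb^\intercal y=n\}.
\]
Thus $\pi$ is the orthogonal projection along $\eps$. We begin with the entries of the Laplacian matrix, which also appear in \cite[Theorem 3.2]{JK}.

\begin{lem}\label{lem:matrix}
Let the $i$-th row and column of $\Lc_d(\partial(\sigma_{d+1}))$ correspond to the face $[n]\setminus\{i\}$. Then $\Lc_d(\partial(\sigma_{d+1}))=nI_n-\eps\eps^\intercal$. In particular, $P=\pi(S)$.
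\end{lem}
\begin{proof}
Each column of $\partial_d$ has $n-1$ non-zero entries, all equal to $\pm1$, which gives the diagonal. For $i<j$, the $i$-th and the $j$-th column are both non-zero only in the row of $[n]\setminus\{i,j\}$. Their entries there are $(-1)^{j-2}$ and $(-1)^{i-1}$, with product $-\eps_i\eps_j$. So the $i$-th column of the Laplacian matrix is $n\eb_i-\eps_i\eps=\pi(n\eb_i)$.
\end{proof}

We always consider $S$ and its faces with respect to the lattice
\[
\Lambda=\{y\in\Z^n: r\text{ divides }y(A)\}.
\]
The reason is that for $y\in\Z^n$ with $\oneb^\intercal y\in n\Z$, we have $\eps^\intercal y\equiv 2y(A)\pmod n$, and therefore
\begin{equation}\label{eq:lattice}
\pi(y)\in\Z^n\iff y\in\Lambda.
\end{equation}
Let $S_i=\{y\in S:y_i=0\}$. We set $X=S$ if $d$ is odd, and $X=\bigcup_{i\in A}S_i$ if $d$ is even.

\begin{prop}\label{prop:lift}
For every $k\in\N$, the map $\pi$ restricts to bijections $kX\to kP$ and $kX\cap\Lambda\to kP\cap\Z^n$. Moreover:
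\begin{itemize}
\item[(a)] If $d$ is odd, then $\pi$ is a lattice equivalence from $S$ to $P$, and $\dim P=d+1$.
\item[(b)] If $d$ is even and $i\in A$, then $\pi$ is a lattice equivalence from $S_i$ to
\[
P_i=\{x\in P: x_i=\min\nolimits_{j\in A}x_j\},
\]
and $\dim P_i=\dim P=d$.
\end{itemize}
\end{prop}
\begin{proof}
Let $x\in kP$. The preimages of $x$ under $\pi$ are the points $y=x+c\eps$ with $c\in\R$, and at least one of them lies in $kS$ by Lemma~\ref{lem:matrix}. If $d$ is odd, then $\oneb^\intercal\eps=1$, so $y\in kS$ forces $c=kn-\oneb^\intercal x$. If $d$ is even, then $\oneb^\intercal\eps=0$, so $y\in kS$ if and only if
\[
-\min\nolimits_{j\in A}x_j\leq c\leq\min\nolimits_{j\in B}x_j,
\]
and $y\in kX$ if and only if $c=-\min_{j\in A}x_j$. In both cases, $x$ has exactly one preimage in $kX$, and this preimage is integral if $x$ is. Together with \eqref{eq:lattice}, this gives the two bijections. It also shows that $\pi(S_i)=P_i$ in (b).

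On $\aff(S)$ in case (a), and on $\aff(S_i)$ in case (b), the map $\pi$ is inverted by $x\mapsto x+(n-\oneb^\intercal x)\eps$ and by $x\mapsto x-x_i\eps$, respectively. These maps preserve integrality, so we obtain lattice equivalences by \eqref{eq:lattice}. The dimensions follow.
\end{proof}

\section{Regular unimodular triangulations and $h^\ast$-vectors}\label{sec:main}
We now derive the two theorems from Proposition~\ref{prop:lift}. The two subsections can be read independently.

\subsection{Triangulations through chimneys}
We need two known lemmas and prove both. The first is the usual way of refining a regular subdivision (see \cite[Section 2.3]{DRS}).

\begin{lem}\label{lem:refine}
Let $K$ be a lattice polytope and let $\varphi=\max(\ell_1,\ldots,\ell_s)$ for affine functions $\ell_i$. Assume that each $K_i=\{x\in K:\varphi(x)=\ell_i(x)\}$ is a lattice polytope of dimension $\dim K$. If a function $\omega$ on the lattice points of $K$ induces a unimodular triangulation of each $K_i$, then $K$ has a regular unimodular triangulation.
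\end{lem}
\begin{proof}
Let $\tau$ be a cell of $\omega$ in $K_i$, with affine function $\ell$, and let $\delta>0$. The function $(\varphi-\ell_i)+\delta(\omega-\ell)$ is zero at the vertices of $\tau$ and positive at the other lattice points of $K_i$. If $\delta$ is small, it is also positive at the lattice points of $K\setminus K_i$, where $\varphi>\ell_i$. Hence, for small $\delta$, all these simplices $\tau$ are cells of $\varphi+\delta\omega$. They are unimodular and cover $K$.
\end{proof}

The second is a special case of \cite[Theorem 2.8]{HPPS}.

\begin{lem}\label{lem:chimney}
Let $K\subseteq\R^N$ be a full-dimensional lattice polytope with a regular unimodular triangulation. Let $g\neq0$ be an affine function with integer coefficients that is non-negative on $K$. Then the \emph{chimney}
\[
K'=\{(x,z)\in K\times\R:0\leq z\leq g(x)\}
\]
is again a full-dimensional lattice polytope with a regular unimodular triangulation.
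\end{lem}
\begin{proof}
For each maximal simplex $\tau$ of the given triangulation, $\tau'=K'\cap(\tau\times\R)$ is a full-dimensional lattice polytope, spanned by the points $(v,0)$ and $(v,g(v))$ for the vertices $v$ of $\tau$. We apply Lemma~\ref{lem:refine} to $K'$ and the affine functions belonging to the cells $\tau$, regarded as functions of $(x,z)$. The pieces are then the polytopes $\tau'$. Let $\omega$ be a small generic perturbation of $\|(x,z)\|^2$. It induces a triangulation of each $\tau'$ that uses all lattice points, and it remains to check that this triangulation is unimodular.

A maximal simplex $\rho$ in $\tau'$ has $N+2$ vertices. Each lies above a lattice point of $\tau$, that is, above one of the $N+1$ vertices of $\tau$. Every vertex of $\tau$ occurs, because $\rho$ is full-dimensional. So exactly two vertices of $\rho$ lie above the same point. They differ by $\eb_{N+1}$, as the edge between them contains no further lattice point. Expanding the determinant of $\rho$ along this edge vector leaves the determinant of $\tau$, which is $\pm1$.
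\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We first triangulate $S$. On $\aff(S)$ we use the coordinates $(u,y_3,\ldots,y_n)$, where $u=y(A)/r$. The two omitted coordinates are
\[
y_1=ru-y_3-y_5-\cdots\qquad\text{and}\qquad y_2=n-ru-y_4-y_6-\cdots,
\]
so $\aff(S)\cap\Lambda$ becomes $\Z^{n-1}$. For $2\leq j\leq n$, let $C_j\subseteq\R^{j-1}$ be the set of all $(u,y_3,\ldots,y_j)$ with $y_3,\ldots,y_j\geq0$ and
\begin{equation}\label{eq:tower}
ru-\sum_{i\in A,\ 3\leq i\leq j}y_i\geq0,\qquad n-ru-\sum_{i\in B,\ 3\leq i\leq j}y_i\geq0.
\end{equation}
Then $C_2$ is the segment $[0,1]$ or $[0,2]$, and $C_n$ is $S$. For $j<n$, the polytope $C_{j+1}$ is the chimney over $C_j$ in which $g$ is the first left-hand side in \eqref{eq:tower} if $j+1\in A$, and the second one otherwise. By Lemma~\ref{lem:chimney} and induction, some function $\omega$ on $S\cap\Lambda$ induces a unimodular triangulation of $S$.

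If $d$ is odd, we are done by Proposition~\ref{prop:lift} (a). If $d$ is even, we transfer $\omega$ to $P\cap\Z^n$ along the bijection $X\cap\Lambda\to P\cap\Z^n$. Since $\omega$ induces a unimodular triangulation of each facet $S_i$, the transferred function induces one of each $P_i$, by Proposition~\ref{prop:lift} (b). Lemma~\ref{lem:refine} with $\varphi(x)=\max_{i\in A}(-x_i)$ completes the proof.
\end{proof}

\subsection{Real-rootedness and unimodality}
For $1\leq m\leq r$, let $W_m$ be the set of all $w\in\{0,\ldots,r-1\}^m$ whose coordinate sum is divisible by $r$, and put
\[
p_m(t)=\sum_{w\in W_m}t^{\oneb^\intercal w/r}.
\]
Dividing each coordinate of a vector $y\in\N^m$ by $r$ with remainder shows that
\begin{equation}\label{eq:V}
V_m(t)\coloneqq\sum_{k\geq0}\binom{rk+m-1}{m-1}t^k=\sum_{y\in\N^m,\ r\mid\oneb^\intercal y}t^{\oneb^\intercal y/r}=\frac{p_m(t)}{(1-t)^m}.
\end{equation}
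We express $h^\ast(P;t)$ in terms of these polynomials. For odd $d$, the factorization below already occurs in the proof of \cite[Theorem B]{JK}. For even $d$, the count is of the same kind as the one in Braun's formula for free sums \cite{Braun}.

\begin{prop}\label{prop:formula}
If $d$ is odd, then $h^\ast(P;t)=p_{|A|}(t)\,p_{|B|}(t)$. If $d$ is even, then $h_i^\ast(P)$ is the coefficient of $t^{2i}$ in
\[
f(t)=(1+t)^{d+1}p_r(t)^2.
\]
\end{prop}
\begin{proof}
Let $Y$ be the set of all $y\in\N^n$ such that $r$ divides $y(A)$ and $y(B)$ and, if $d$ is even, $\min_{i\in A}y_i=0$. By Proposition~\ref{prop:lift}, $|kP\cap\Z^n|$ is the number of $y\in Y$ with $\oneb^\intercal y=kn$. For odd $d$ we have $r=n$, so this number is the coefficient of $t^k$ in $V_{|A|}V_{|B|}=p_{|A|}p_{|B|}/(1-t)^{d+2}$. Since $\dim P=d+1$, the claim follows.

For even $d$ we have $|A|=|B|=r$. The vectors in $\N^r$ without a zero entry form the set $\oneb+\N^r$, and hence contribute $tV_r$ to $V_r$. Therefore
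\[
\sum_{y\in Y}t^{\oneb^\intercal y/r}=(1-t)V_r(t)^2=\frac{p_r(t)^2}{(1-t)^{d+1}}=\frac{f(t)}{(1-t^2)^{d+1}}.
\]
Now $|kP\cap\Z^n|$ is the coefficient of $t^{2k}$ in this series, and $\dim P=d$. Taking even parts gives the claim.
\end{proof}

The next lemma is known (see \cite{Joc} for a more general result). In our range $m\leq r$, it follows from Rolle's theorem, as in the classical argument for Eulerian polynomials.

\begin{lem}\label{lem:rolle}
For $1\leq m\leq r$, the polynomial $p_m$ has degree $m-1$ and has $m-1$ distinct negative roots.
\end{lem}
\begin{proof}
By definition, $p_m(0)=1$ and $\deg p_m\leq m-1$, so it suffices to find the roots. We use induction on $m$, the case $m=1$ being trivial. Let $m<r$ and $c=m/r$. Comparing coefficients in \eqref{eq:V} gives $cV_{m+1}=cV_m+tV_m'$, an identity of rational functions. So for $t<0$, the function $G(t)=(-t)^cV_m(t)$ satisfies
\[
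G'(t)=-c(-t)^{c-1}V_{m+1}(t).
\]
The function $G$ vanishes at the $m-1$ roots of $p_m$. As $0<c<1$, it also tends to zero for $t\to0$ and for $t\to-\infty$. By Rolle's theorem, $G'$, and hence $p_{m+1}$, has $m$ distinct negative roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $h(t)=h^\ast(P;t)$. First let $d$ be odd. By Proposition~\ref{prop:formula} and Lemma~\ref{lem:rolle}, all roots of $h=p_{|A|}p_{|B|}$ are real and negative, which gives (a). If $d=1$, then $h=1+2t$ and (b) holds. If $d\geq3$, then $|A|,|B|\geq2$. Any $m-1$ coordinates of a vector in $W_m$ can be chosen freely and determine the remaining one. Thus, for $m\geq2$, each coordinate has average $(r-1)/2$ over $W_m$, and $p_m'(1)/p_m(1)=m(r-1)/(2r)$. As $|A|+|B|=r=d+2$, we obtain
\[
\frac{h'(1)}{h(1)}=\frac{r-1}{2}=\frac{d+1}{2}.
\]
This is an integer, so (b) follows from Lemma~\ref{lem:peak}.

Now let $d$ be even. The involution $w\mapsto(r-1)\oneb-w$ of $W_r$ shows that the coefficients of $p_r$, and hence those of $f$, are symmetric. By Lemma~\ref{lem:rolle}, we have $f(t)=\prod_{j=1}^{2d+1}(t+c_j)$ with all $c_j>0$. So the coefficients of $f$ are also unimodal, and
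\[
f_0\leq\cdots\leq f_d=f_{d+1}\geq\cdots\geq f_{2d+1}.
\]
Since $h_i=f_{2i}$, this proves (b). For (a), let $s>0$ and note that $h(-s^2)$ is the real part of $f(s\sqrt{-1})$. The argument $\sum_j\arctan(s/c_j)$ of this complex number takes every value strictly between $0$ and $(2d+1)\frac\pi2$ as $s$ varies. In particular, it takes the $d$ values $\frac\pi2,\frac{3\pi}2,\ldots,\frac{(2d-1)\pi}2$, at which the real part vanishes. Hence $h$ has $d$ distinct negative roots. As $\deg h=d$, these are all of its roots.
\end{proof}

\begin{exa}
For $d=3$, Proposition~\ref{prop:formula} gives
\[
h^\ast(P;t)=(1+18t+6t^2)(1+4t)=1+22t+78t^2+24t^3.
\]
For $d=4$, we have $f=(1+t)^5(1+7t+t^2)^2$ and $h^\ast(P)=(1,131,726,419,19)$. Both agree with \cite[Table 1]{JK}. For $d=8$, we get $h_3^\ast(P)=16864069$; the leading digit of this entry is missing in that table.
\end{exa}

\section{An open problem}\label{sec:open}
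Reversing the orientation of some facets of $\partial(\sigma_{d+1})$ replaces the alternating vector $\eps$ in Lemma~\ref{lem:matrix} by an arbitrary vector in $\{\pm1\}^n$. For $\eps=\oneb$, one obtains the Laplacian simplex of the complete graph, studied in \cite{BM}. The polytope is always a projection of $S$, but our proof that lattice points lift to integral vectors uses $|\oneb^\intercal\eps|\leq1$.

\begin{problem}
Determine the vectors $\eps\in\{\pm1\}^n$ for which the convex hull of the columns of $nI_n-\eps\eps^\intercal$ has a regular unimodular triangulation, and those for which its $h^\ast$-polynomial is real-rooted.
\end{problem}

\end{document}
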